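# Supersymmetric field theories determine integral homotopy types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schommer-Pries and Stapleton identified $0|1$-dimensional supersymmetric field theories over a simplicial set $X$ with divided power differential forms. Over an arbitrary ring $S$ they recovered $H^*(X;S)$ additively, together with multiples of the cup product, and asked whether the ring can be recovered. We show that it can, and that the field theories determine the whole $E_\infty$-algebra $C^*(X;S)$. Over $\mathbb Z$ we prove that two nilpotent spaces of finite type are weakly equivalent if and only if their algebras of field theories are quasi-isomorphic as ordinary, strictly commutative dg rings.

## 1. Introduction

### 1.1 The setting

Let $S$ be a commutative ring. The divided power algebra on $t=\gamma_1$ is
$$\Gamma=\Gamma_S=\bigoplus_{w\ge0}S\gamma_w,\qquad \gamma_a\gamma_b=\binom{a+b}{a}\gamma_{a+b}.$$
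Put $F_n=\bigoplus_{w\ge n}S\gamma_w$. The divided power forms on the $p$-simplex are
$$\Omega(\Delta^p)=\Gamma_S(x_0,\dots,x_p)\otimes\Lambda(dx_0,\dots,dx_p)\big/\big(\textstyle\sum dx_i\big).$$
With $t=\sum x_i$, these form a simplicial commutative dg $\Gamma$-algebra. For a simplicial set $X$ put
$$\Omega(X)=\bigoplus_q\operatorname{Hom}\big(X,\Omega^q(\Delta^\bullet)\big).$$
Give $x_i$ and $dx_i$ *weight* one, so that $\gamma_w$ has weight $w$. Let $\Omega_w(X)$ be the summand of weight $w$, and let
$$A(X)=\bigoplus_w\Omega_w(X)\subseteq\Omega(X),$$
regarded as a weight-graded $\Gamma$-algebra. For finite $X$ the inclusion is an equality.

By [SPS, §10], $\Omega(X)$ is the algebra of fully rigid $0|1$-dimensional field theories over $X$. Its closed $n$-forms are the topological field theories of degree $n$, and the ring of concordance classes is
$$\mathrm{TFT}^*[X]=H^*(\Omega(X)).$$
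We take this dictionary from [SPS]. All proofs below concern forms.

### 1.2 Previous results

The two main theorems of [SPS] rest on work of Sullivan [Su], Cartan [Ca] and Miller [Mi].

* Over a $\mathbb Q$-algebra $R$, the theory without divided powers gives Sullivan's algebra of polynomial forms, and its concordance classes are $H^*(X;R)$.
* Over any ring $S$, the theory with divided powers gives $\mathrm{TFT}^n[X]\cong H^n(X;F_n)$. The summand of weight $n$ is $H^n(X;S)$, and on these summands the product is $\binom{m+n}{n}\,\alpha\cup\beta$.

That paper ends by asking for a natural construction of the graded ring $H^*(X;S)$ from $\mathrm{TFT}^*[X]$. More recently, Flynn-Connolly [FC] studied the variant $t=p$ over $\mathbb Z_p$, including its cohomology, its Massey products and its relation to décalage. It is treated there as an approximation that retains part of the homotopy type.

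The complete integral invariants known to me all use something other than a commutative dg ring. The basic result is Mandell's.

**Mandell's theorem** [M2]. *Nilpotent spaces $X,Y$ of finite type are weakly equivalent if and only if $C^*(X;\mathbb Z)\simeq C^*(Y;\mathbb Z)$ as $E_\infty$-algebras. Two maps into such a space are equal in the homotopy category if they induce homotopic $E_\infty$-maps.*

Other models use quasi-commutative algebras [Ka], diagrams indexed by finite sets and injections [RS, Pe], cosimplicial commutative or binomial rings [Ek, To, Ho], or ring spectra with Frobenius data [Yu]. Steenrod operations prevent a commutative dg ring from being equivalent to the cochains in general. This is commonly taken as evidence that commutative dg rings cannot determine the homotopy type; see the introductions of [RS] and [FC].

### 1.3 New results

Nilpotent spaces are assumed connected. *Finite type* means that each integral homology group is finitely generated.

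**Theorem A.** *Let $S=\mathbb Z$, and let $X,Y$ be nilpotent simplicial sets of finite type. The following are equivalent.*

1. *$X$ and $Y$ are weakly equivalent.*
2. *$\Omega(X)$ and $\Omega(Y)$ are joined by a zigzag of quasi-isomorphisms of commutative dg rings.*
3. *$\Omega(X)$ and $\Omega(Y)$ are equivalent as $E_\infty$-algebras over $\mathbb Z$.*

The equivalences in (2) and (3) need not respect the weights, the divided powers or the $\Gamma$-module structure.

If we remember the weights, no hypothesis on $X$ or $S$ is needed. Let $\mathcal D$ be the derived $\infty$-category of $\mathbb N$-graded $\Gamma$-modules, and write $\mathrm{CAlg}$ for $E_\infty$-algebras.

**Theorem B.** *For every commutative ring $S$ there is a functor $\mathcal R\colon\mathrm{CAlg}(\mathcal D)\to\mathrm{CAlg}(D(S))$ with a natural equivalence*
$$\mathcal R(A(X))\simeq C^*(X;S)$$
*for all simplicial sets $X$. For all $X,Y$ it induces an equivalence*
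$$\operatorname{Map}_{\mathrm{CAlg}(\mathcal D)}(A(Y),A(X))\simeq\operatorname{Map}_{\mathrm{CAlg}(D(S))}(C^*(Y;S),C^*(X;S)).$$

So the strictly commutative algebra $A(X)$ determines all cup products, Massey products and Steenrod operations. Over $\mathbb Z$, the functor $A$ is faithful on nilpotent homotopy types of finite type, by Mandell's theorem. Over $\overline{\mathbb F}_p$, it is fully faithful on $p$-complete nilpotent homotopy types of finite $p$-type, because the cochain functor is [M1].

The next theorem answers the question of [SPS] using concordance classes alone. Write $T^n_w=H^n(\Omega_w(X))$ for the weight $w$ part of $\mathrm{TFT}^n[X]$. The elements $\gamma_w$ are field theories pulled back from a point. Define a *ratio of degree $n$* to be a sequence $(z_a)_{a\ge n}$, with $z_a\in T^n_a$, such that
$$\gamma_a z_b=\gamma_b z_a\qquad\text{for all }a,b\ge n.$$
Informally, $z_a/\gamma_a$ is independent of $a$.

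**Theorem C.**

1. *Let $S$ and $X$ be arbitrary. For ratios $z,z'$ of degrees $m,n$, there is a unique ratio $y$ of degree $m+n$ such that $\gamma_a\gamma_b\,y_c=\gamma_c\,z_az'_b$ for all $a\ge m$, $b\ge n$, $c\ge m+n$. With this product, the ratios form a graded ring naturally isomorphic to $(H^*(X;S),\cup)$.*
2. *Let $S=\mathbb Z$, and let $X,Y$ be connected and of finite type. Then $\mathrm{TFT}^*[X]\cong\mathrm{TFT}^*[Y]$ as rings graded by degree alone if and only if $H^*(X;\mathbb Z)\cong H^*(Y;\mathbb Z)$ as graded rings.*

Finally we remove the rationality hypothesis from the concordance computation for topological theories without divided powers. For a commutative ring $R$, let $\mathrm{TFT}^n_{\rm poly}[X]$ be the group of closed polynomial $n$-forms on $X$ over $R$, modulo concordance over $X\times\Delta^1$.

**Theorem D.** *For every commutative ring $R$ and simplicial set $X$, there are natural isomorphisms*
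$$\mathrm{TFT}^n_{\rm poly}[X]\cong H^n(X;R\otimes\mathbb Q)\quad(n\ge1),\qquad \mathrm{TFT}^0_{\rm poly}[X]\cong H^0(X;R/R_{\rm tors}).$$

### 1.4 Method and credit

The algebra $A(X)$ differs from $\Gamma\otimes C^*(X;S)$ by an object built from modules of bounded weight. We show that there are no derived maps from such objects to $\Gamma\otimes C^*(X;S)$. Hence the latter is a Bousfield localization of $A(X)$. Localization preserves $E_\infty$-structures but need not preserve strict commutativity, which is how Steenrod operations reappear. Removing the weights requires a further argument with the arithmetic square.

Several ingredients have precedents.

* On cohomology, Proposition 2.1 is the theorem of Cartan and Miller. Related $E_\infty$ comparisons appear in [FC].
* To my knowledge, the idea of neglecting $\Gamma$-modules of bounded weight goes back to Grothendieck's "ombres" [Gr]. I have not been able to consult those notes, and the elementary Theorem C(1) may be implicit there.
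* Nagpal and Snowden [NS] proved a graded Ext-vanishing theorem for torsion $\Gamma$-modules over $p$-adically complete noetherian rings, and showed that it fails without completeness. Lemma 3.1 locates the failure over $\mathbb Z$ precisely.
* Lemma 5.1 adapts Sullivan's description of homotopy automorphisms [Su, §6] to arbitrary $\mathbb Q$-algebras.

**Conventions.** Complexes are cohomologically graded, and tensor products in derived categories are derived. A commutative dg algebra is regarded as an $E_\infty$-algebra in the usual way. The $E_\infty$-algebra $C^*(X;R)$ is the limit $R^X$ of the constant diagram indexed by $X$. The symbol $\langle w\rangle$ raises weights by $w$. We regard $S$ as the $\Gamma$-module $\Gamma/F_1$.

## 2. Forms and cochains

**Proposition 2.1.** *There is a natural map*
$$c\colon A(X)\to\Gamma\otimes_S C^*(X;S)$$
*in $\mathrm{CAlg}(\mathcal D)$. In weight $w$ it identifies $\Omega_w(X)$ with the truncation $\tau^{\le w}C^*(X;S)$.*

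*Proof.* Let $I$ be the opposite of the category of simplices of $X$. Then $A(X)$ is the strict limit over $I$ of the weight-graded algebras $\Omega(\Delta^p)$. So it maps to their limit in $\mathrm{CAlg}(\mathcal D)$.

Eliminating $x_0$ gives
$$\Omega(\Delta^p)=\Gamma\otimes\bigotimes_{i=1}^p\big(\Gamma_S(x_i)\otimes\Lambda(dx_i)\big).$$
Since $d\gamma_k(x_i)=\gamma_{k-1}(x_i)\,dx_i$, the unit $\Gamma\to\Omega(\Delta^p)$ is a quasi-isomorphism. The limit in $\mathrm{CAlg}(\mathcal D)$ is therefore $\Gamma^X$. Limits in $\mathcal D$ are computed weight by weight, so $\Gamma\otimes_SS^X\to\Gamma^X$ is an equivalence. This defines $c$.

We need two facts.

*(i) For $q<w$, the simplicial abelian group $\Omega^q_w(\Delta^\bullet)$ is contractible.* Let $V_p=\bigoplus_iSx_i$, identified with the functions $[p]\to S$. Then
$$\Omega_w^q(\Delta^p)=\operatorname{Div}^{w-q}(V_p)\otimes\Lambda^q(V_p/St),$$
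where $\operatorname{Div}^k$ is the $k$-th divided power functor. Multiplication by the $\{0,1\}$-valued functions $\alpha\colon[p]\to[1]$ is a simplicial homotopy from $0$ to $\mathrm{id}_{V_\bullet}$ through linear maps. Apply $\operatorname{Div}^{w-q}(-)\otimes\mathrm{id}$.

*(ii) If $M$ is a contractible simplicial abelian group, then $\lim^s_IM=0$ for $s>0$.* Restriction from simplicial abelian groups to $I$-diagrams is exact. It has an exact left adjoint, which sends the constant diagram $\mathbb Z$ to $\mathbb ZX$. Thus $\lim^s_IM=\operatorname{Ext}^s(\mathbb ZX,M)$.

For any degreewise free simplicial abelian group $B$, choose an exact sequence $0\to B'\to P\to B\to0$ with $P$ projective. Then $B'$ is degreewise free and $B'\to P$ is a cofibration. Since $M\to0$ is a trivial fibration, every map $B'\to M$ extends to $P$. Hence $\operatorname{Ext}^1(B,M)=0$, and dimension shifting proves (ii).

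In weight $w$, the map $c$ induces the edge map of the spectral sequence
$$E_1^{q,s}=\lim\nolimits^s_I\Omega^q_w(\Delta^\bullet)\Longrightarrow H^{q+s}(X;S).$$
By (i) and (ii), the terms with $s>0$ vanish in total degrees at most $w$. So the edge map is an isomorphism in those degrees. Finally, $\Omega_w(X)$ is zero in degrees above $w$. ∎

In particular, $T^n_w=H^n(X;S)\gamma_w$ for $w\ge n$, it is zero for $w<n$, and
$$(\alpha\gamma_a)(\beta\gamma_b)=\binom{a+b}{a}(\alpha\cup\beta)\,\gamma_{a+b}.\tag{2.1}$$

The same spectral sequence, applied to $\bigoplus_{w\ge n}\Omega_w(\Delta^\bullet)$, gives the Cartan–Miller isomorphism $H^n(\Omega(X))\cong H^n(X;F_n)$. If $X$ has finite type, then $H^n(X;-)$ commutes with direct sums. Therefore
$$A(X)\to\Omega(X)\ \text{ is a quasi-isomorphism for $X$ of finite type.}\tag{2.2}$$

## 3. Homological algebra over $\Gamma$

Let $W=\mathbb Z[x]$, with $x^m$ in weight $-m$. Make it a graded $\Gamma_{\mathbb Z}$-module by
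$$\gamma_k\cdot x^m=\binom mk x^{m-k}.$$
This is the graded dual of $\Gamma_{\mathbb Z}$. For an abelian group $H$, taking $\gamma_w$ dual to $x^w$ identifies the $\Gamma_{\mathbb Z}$-modules
$$\operatorname{Hom}_{\mathbb Z}(W,H)=\prod_{w\ge0}H\gamma_w=:\widehat\Gamma H.$$

**Lemma 3.1.** *The group $\operatorname{Tor}^{\Gamma_{\mathbb Z}}_s(\mathbb Z,W)$ is zero for $s\neq1$. For $s=1$ it is $\mathbb Q$, concentrated in weight $+1$.*

*Proof.* Choose a resolution $P\to\mathbb Z$ by free $\mathbb N$-graded $\Gamma_{\mathbb Z}$-modules, and put $K=P\otimes_{\Gamma_{\mathbb Z}}W$. This is a complex of free abelian groups. For a field $k$, the complex $K\otimes k$ computes $\operatorname{Tor}^{\Gamma_k}(k,k[x])$.

First take $k=\mathbb F_p$. For $q$ a power of $p$, the elements $\gamma_j$ with $j<q$ span a subalgebra $\Gamma_{(q)}\subset\Gamma_k$. By Lucas's theorem,
$$\binom{mq-1}{j}\not\equiv0\pmod p\qquad(m\ge1,\ 0\le j<q).$$
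So $k[x]$ is free over $\Gamma_{(q)}$, with basis $\{x^{mq-1}\}_{m\ge1}$. The algebra $\Gamma_k$ is the increasing union of the $\Gamma_{(q)}$, and Tor commutes with this filtered colimit. Hence the higher Tor groups vanish.

The group $\operatorname{Tor}_0$ vanishes too. Indeed, for $q>n+1$, the monomial $x^n$ is a unit multiple of $\gamma_{q-1-n}\,x^{q-1}$.

Thus $K\otimes\mathbb F_p$ is acyclic for every $p$, and $H_*(K)=H_*(K\otimes\mathbb Q)$. Over $\Gamma_{\mathbb Q}=\mathbb Q[t]$, this homology is computed by the Koszul complex
$$\mathbb Q[x]\langle1\rangle\xrightarrow{\,d/dx\,}\mathbb Q[x].$$
The map is surjective, and its kernel is $\mathbb Q$ in weight $1$. ∎

**Corollary 3.2.**

(a) *For every ring $S$, every $D\in D(S)$ and every $w\ge0$,*
$$\operatorname{RHom}_{\mathcal D}(S\langle w\rangle,\Gamma\otimes_SD)=0.$$

(b) *For every abelian group $H$, in the derived category of ungraded $\Gamma_{\mathbb Z}$-modules,*
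$$\operatorname{RHom}_{\Gamma_{\mathbb Z}}(\mathbb Z,\widehat\Gamma H)\simeq\operatorname{RHom}_{\mathbb Z}(\mathbb Q,H)[-1].$$

*Proof.* Part (b) follows from Lemma 3.1 by the tensor–Hom adjunction.

For (a), the graded adjunction identifies weight-preserving $\Gamma$-linear maps $N\to\Gamma\otimes_SD$ with $S$-linear maps $(N\otimes_{\Gamma_{\mathbb Z}}W)_0\to D$. Apply this to the free resolution $N=(P\otimes S)\langle w\rangle$ of $S\langle w\rangle$. The resulting complex is $\operatorname{Hom}_{\mathbb Z}(K_{-w},D)$, where $K_{-w}$ is the weight $-w$ part of $K$. Since $-w\ne1$, this part is an acyclic complex of free abelian groups, hence contractible. ∎

**Lemma 3.3.** *The only ring automorphisms of $\Gamma_{\mathbb Z}$ are the identity and $\gamma_w\mapsto(-1)^w\gamma_w$. Both extend to automorphisms of the dg ring $\Omega(X)$.*

*Proof.* An automorphism $\sigma$ extends to $\Gamma_{\mathbb Z}\otimes\mathbb Q=\mathbb Q[t]$, so $\sigma(t)=at+b$ with $a,b\in\mathbb Z$. The constant term $b^k/k!$ of $\sigma(\gamma_k)$ is an integer for every $k$, so $b=0$. Applying the same argument to $\sigma^{-1}$ gives $a=\pm1$. The sign automorphism extends by $x_i\mapsto-x_i$, $dx_i\mapsto-dx_i$. ∎

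## 4. Proof of Theorem B

We use the following standard fact [HTT, 5.5.4.15], [HA, 2.2.1.9].

**Localization.** Let $\mathcal C$ be a presentable stable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. Let $\mathcal T$ be a localizing subcategory generated by a set of objects, and suppose it is a tensor ideal. Call $M$ *local* if $\operatorname{RHom}(T,M)=0$ for each generator $T$. Then the inclusion of local objects has a left adjoint $L$. It lifts to a left adjoint of the inclusion of local algebras in $\mathrm{CAlg}(\mathcal C)$. An algebra map $B\to B'$ with local target and cofibre in $\mathcal T$ identifies $B'$ with $LB$.

**Reconstruction.** Let $\mathcal T\subset\mathcal D$ be the localizing subcategory generated by the $S\langle w\rangle$, $w\ge0$. It is a tensor ideal, because the $\Gamma\langle j\rangle$ with $j\ge0$ generate $\mathcal D$ and $S\langle w\rangle\otimes_\Gamma\Gamma\langle j\rangle=S\langle w+j\rangle$.

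The symmetric monoidal functor $\Gamma\otimes_S-\colon D(S)\to\mathcal D$ is fully faithful. Its right adjoint is the weight zero part $M\mapsto M_0$. Define
$$\mathcal R(B)=(LB)_0.$$

**Lemma 4.1.** *The cofibre $Q$ of $c\colon A(X)\to\Gamma\otimes_SC^*(X;S)$ lies in $\mathcal T$.*

*Proof.* By Proposition 2.1, $Q_w=\tau^{>w}C^*(X;S)$. So $H^n(Q)$ is zero for $n\le0$ and is concentrated in weights $0,\dots,n-1$ otherwise.

Filtering by weight, $H^n(Q)$ is a finite extension of modules $E\langle w\rangle$, where $E$ is an $S$-module. These lie in $\mathcal T$, as one sees from a free resolution of $E$ over $S$. Hence each $\tau^{\le n}Q$ lies in $\mathcal T$, and so does $Q=\operatorname{colim}_n\tau^{\le n}Q$. ∎

The target of $c$ is local by Corollary 3.2(a). Therefore
$$LA(X)\simeq\Gamma\otimes_SC^*(X;S)\tag{4.1}$$
as $E_\infty$-algebras, naturally in $X$. Taking weight zero gives $\mathcal R(A(X))\simeq C^*(X;S)$.

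**Mapping spaces.** Let $\mathcal D'\subset\mathcal D$ consist of the $M$ with $H^n(M_w)=0$ for $n>w$. It is closed under colimits. By the bar resolution, it is generated under colimits by the objects $\Gamma\langle j\rangle[-j]$, $j\ge0$. So it contains the unit and is closed under tensor products. The inclusion $\mathcal D'\subset\mathcal D$ therefore has a right adjoint, which lifts to a right adjoint on commutative algebras [HA, §7.3.2].

For $i\ge0$ we have
$$\pi_i\operatorname{Map}(\Gamma\langle j\rangle[-j],Q)=H^{j-i}(Q_j)=0.$$
Hence $\operatorname{Map}(M,Q)$ is contractible for all $M\in\mathcal D'$. Since $A(X)\in\mathcal D'$, the map $c$ exhibits $A(X)$ as the coreflection of $\Gamma\otimes C^*(X;S)$ into $\mathcal D'$.

As $A(Y)$ also lies in $\mathcal D'$, we obtain equivalences of spaces of algebra maps
$$\begin{aligned}\operatorname{Map}(A(Y),A(X))&\simeq\operatorname{Map}(A(Y),\Gamma\otimes C^*(X;S))\\&\simeq\operatorname{Map}(\Gamma\otimes C^*(Y;S),\Gamma\otimes C^*(X;S))\\&\simeq\operatorname{Map}(C^*(Y;S),C^*(X;S)).\end{aligned}$$
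The second uses (4.1), and the third uses full faithfulness of $\Gamma\otimes_S-$. The composite is the map induced by $\mathcal R$. ∎

## 5. Proof of Theorem A

Here $S=\mathbb Z$, and $X,Y$ are nilpotent of finite type. Write $C^*X=C^*(X;\mathbb Z)$. Finite type gives $C^*(X;R)\simeq C^*X\otimes R$ for every commutative ring $R$.

Weak equivalences induce quasi-isomorphisms on $\Omega$ by §2, so (1) implies (2). Clearly (2) implies (3).

For (3) ⇒ (1), we cannot simply repeat §4. Without weights, Corollary 3.2(b) produces the nonzero group $\operatorname{Ext}^1(\mathbb Q,\mathbb Z)$. We will instead construct equivalences over $\widehat{\mathbb Z}$ and $\mathbb Q$, and glue them.

For a commutative ring $R$, let
$$\mathcal E(R)\subseteq\pi_0\operatorname{Map}_{\mathrm{CAlg}(D(\mathbb Z))}(C^*Y,C^*(X;R))$$
consist of the classes whose $R$-linear extension $C^*(Y;R)\to C^*(X;R)$ is an equivalence. This is a functor of $R$. By Mandell's theorem, it suffices to show that $\mathcal E(\mathbb Z)$ is nonempty.

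### 5.1 Rational equivalences in families

**Lemma 5.1.** *Suppose $\mathcal E(\mathbb Q)\ne\emptyset$. Then there are an affine $\mathbb Q$-scheme $\overline G$ and injections $\mathcal E(R)\hookrightarrow\overline G(R)$, natural in the commutative $\mathbb Q$-algebra $R$, such that $\mathcal E(\mathbb Q)=\overline G(\mathbb Q)$.*

*Proof.* Over $\mathbb Q$, commutative dg algebras model $E_\infty$-algebras [HA, 7.1.4.11]. By hypothesis, $X$ and $Y$ have a common minimal Sullivan model $M$. By [BG],
$$M=\Lambda(v_1,v_2,\dots),\qquad dv_j\in\Lambda(v_1,\dots,v_{j-1}),$$
where the generators have positive, nondecreasing degrees and there are finitely many in each degree.

Thus $\mathcal E(R)$ is the set of homotopy classes of quasi-isomorphisms $M\otimes R\to M\otimes R$ of dg $R$-algebras. A homotopy is a dg algebra map $M\to M\otimes R[s,ds]$.

*Step 1: every such quasi-isomorphism is an automorphism.* The complex $M\otimes R$ is K-flat over $R$, so the map remains a quasi-isomorphism over each residue field of $R$. Over a field of characteristic zero, a quasi-isomorphism of minimal algebras is an isomorphism [BG, §7]. Each $M^k\otimes R$ is finite free, so the determinant in each degree is a unit.

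Let $G(R)$ be the group of these automorphisms.

*Step 2: algebraic groups.* Let $M(n)$ be the dg subalgebra generated in degrees at most $n$. It is preserved by automorphisms and by derivations of nonpositive degree. Its automorphisms form a linear algebraic group $G_n$, and $G(R)=\lim_nG_n(R)$. Put
$$\mathfrak b_n=\{[d,i]:i\in\operatorname{Der}^{-1}M(n)\}\subseteq\operatorname{Lie}G_n.$$
This is a Lie ideal stable under conjugation.

A derivation $i$ of degree $-1$ sends $v_j$ into $\Lambda(v_1,\dots,v_{j-1})$. Hence so does $[d,i]$, which is therefore nilpotent in each degree. It follows that $U_n=\exp\mathfrak b_n$ is a closed normal unipotent subgroup of $G_n$, with $U_n(R)=\exp(\mathfrak b_n\otimes R)$.

Derivations of degree $-1$ extend from $M(n)$ to $M(n+1)$. So restriction maps $U_{n+1}(R)$ onto $U_n(R)$.

*Step 3: $g\in G(R)$ is homotopic to the identity if and only if its restriction $g_n$ lies in $U_n(R)$ for every $n$.*

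Suppose that $g_n\in U_n(R)$ for all $n$. The kernels of $\operatorname{Der}^{-1}M(n)\to\mathfrak b_n$ form a tower of finite-dimensional vector spaces. This tower is Mittag-Leffler, and remains so after tensoring with $R$. So the compatible elements $\log g_n$ lift to a single $R$-linear derivation $i$ of degree $-1$, with $g=\exp[d,i]$. Then
$$\exp[d,si]=\exp\big(s[d,i]+ds\cdot i\big)$$
is a homotopy from the identity to $g$.

Conversely, write a homotopy as $\phi_s+ds\cdot\psi_s$, with $\phi_0=1$ and $\phi_1=g$, and extend it $R[s]$-linearly. Then
$$\partial_s\phi_s=d\psi_s+\psi_sd.$$
Integrating in $s$ shows that $\phi_s$ is chain homotopic to the identity. So $\phi_s\in G(R[s])$ by Step 1. The map $\phi_s^{-1}\psi_s$ is a derivation of degree $-1$, and
$$\phi_s^{-1}\partial_s\phi_s=[d,\phi_s^{-1}\psi_s].$$
Restrict to $M(n)$, and choose a representation $\rho\colon G_n\to GL_m$ with kernel $U_n$. The differential of $\rho$ kills $\mathfrak b_n$, so $\partial_s\rho(\phi_s)=0$. Thus $\rho(g_n)=\rho(\phi_0)=1$.

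*Step 4: conclusion.* Let $\overline G=\lim_nG_n/U_n$. It is a limit of affine schemes, hence affine. Homotopy is compatible with composition, so Step 3 identifies $\mathcal E(R)$ with the image of $G(R)\to\overline G(R)$.

Take a point of $\overline G(\mathbb Q)$. Its lifts to $G_n(\mathbb Q)$ form a nonempty coset of $U_n(\mathbb Q)$, since torsors under unipotent groups over $\mathbb Q$ are trivial. These cosets form a tower of surjections by Step 2. So the point lifts to $G(\mathbb Q)$. ∎

### 5.2 Proof that (3) implies (1)

Let $f\colon\Omega(Y)\to\Omega(X)$ be an equivalence of $E_\infty$-algebras over $\mathbb Z$.

*Step 1: we may assume that $f$ is $\Gamma$-linear.* Since $X$ is connected, the structure map $\Gamma\to\Omega(X)$ is the connective cover $\tau^{\le0}\Omega(X)\to\Omega(X)$. The same holds for $Y$. Connective covers are functorial on $E_\infty$-algebras, so $f$ lies under a ring automorphism of $\Gamma$. By Lemma 3.3, we can compose $f$ with an automorphism of $\Omega(X)$ to make this the identity. Then $f$ is an equivalence in $\mathrm{CAlg}(D(\Gamma))$, where $D(\Gamma)$ is the ungraded derived category.

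*Step 2: localization.* Let $\mathcal T'\subset D(\Gamma)$ be the localizing subcategory generated by $\mathbb Z$. It is a tensor ideal because the unit generates $D(\Gamma)$. Let $L'$ be the associated localization.

Forgetting weights in Lemma 4.1 and using (2.2), we get an algebra map $\Omega(X)\to\Gamma\otimes C^*X$ with cofibre in $\mathcal T'$.

Call an ordinary commutative $\Gamma$-algebra $R$ *admissible* if $\operatorname{RHom}_\Gamma(\mathbb Z,R)=0$. For such $R$, consider
$$R\otimes_\Gamma\Omega(X)\to R\otimes C^*X\simeq R^X.$$
Its cofibre is in $\mathcal T'$. Its target is a limit of local objects, hence local. So
$$L'(R\otimes_\Gamma\Omega(X))\simeq C^*(X;R)$$
as $R$-algebras, naturally in $R$. The same holds for $Y$. Therefore $L'(R\otimes_\Gamma f)$ defines an element
$$e_R\in\mathcal E(R),$$
compatible with maps of admissible $\Gamma$-algebras.

*Step 3: three admissible algebras.* Put $\mathbb A=\widehat{\mathbb Z}\otimes\mathbb Q$ and
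$$R_1=\prod_{w\ge0}\widehat{\mathbb Z}\gamma_w,\qquad R_2=\mathbb Q[t,t^{-1}],\qquad R_3=\mathbb A[[t]][t^{-1}].$$
The algebra $R_1$ is admissible by Corollary 3.2(b), since
$$\operatorname{RHom}(\mathbb Q,\widehat{\mathbb Z})=R\!\lim\nolimits_n\operatorname{RHom}(\mathbb Q,\mathbb Z/n!)=0.$$
The algebras $R_2$ and $R_3$ are admissible because $t$ acts invertibly on them and by zero on $\mathbb Z$.

Sending $\gamma_w$ to $t^w/w!$ gives $\Gamma$-algebra maps
$$R_1\to\mathbb A[[t]]\hookrightarrow R_3\hookleftarrow R_2.$$
Let $e'\in\mathcal E(\mathbb A[[t]])$ be the image of $e_{R_1}$. By Step 2, $e'$ and $e_{R_2}$ have the same image in $\mathcal E(R_3)$.

*Step 4: specialization to $t=0$.* Setting $t=1$ in $e_{R_2}$ shows that $\mathcal E(\mathbb Q)\ne\emptyset$, so Lemma 5.1 applies. The classes $e'$ and $e_{R_2}$ give ring maps
$$\mathcal O(\overline G)\to\mathbb A[[t]],\qquad\mathcal O(\overline G)\to\mathbb Q[t,t^{-1}],$$
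which agree in $R_3$. Both therefore take values in
$$\mathbb A[[t]]\cap\mathbb Q[t,t^{-1}]=\mathbb Q[t].$$
Setting $t=0$ gives an element $h\in\overline G(\mathbb Q)=\mathcal E(\mathbb Q)$.

Let $g\in\mathcal E(\widehat{\mathbb Z})$ be the image of $e_{R_1}$ under the constant term homomorphism $R_1\to\widehat{\mathbb Z}$. Both $g$ and $h$ map to $e'|_{t=0}$ in $\overline G(\mathbb A)$. By the injectivity in Lemma 5.1, they have the same image in $\mathcal E(\mathbb A)$.

*Step 5: gluing.* The sequence $0\to\mathbb Z\to\widehat{\mathbb Z}\oplus\mathbb Q\to\mathbb A\to0$ is exact. So there is a homotopy pullback of $E_\infty$-algebras
$$C^*X\simeq C^*(X;\widehat{\mathbb Z})\times_{C^*(X;\mathbb A)}C^*(X;\mathbb Q).$$
Representatives of $g$ and $h$, with a homotopy between their images, give an $E_\infty$-map $\varphi\colon C^*Y\to C^*X$. The map $\varphi\otimes\widehat{\mathbb Z}$ is an equivalence, and $\widehat{\mathbb Z}$ is faithfully flat over $\mathbb Z$. Hence $\varphi$ is an equivalence. By Mandell's theorem, $X$ and $Y$ are weakly equivalent. ∎

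## 6. Proof of Theorem C

**Part (1).** We use two elementary facts. First, $\binom{a+q}{a}\equiv1\pmod p$ when $q>a$ is a power of the prime $p$. Second, an element of an abelian group is zero if, for each prime $p$, it is killed by an integer prime to $p$.

Write $z_a=\alpha_a\gamma_a$ with $\alpha_a\in H^n(X;S)$. By (2.1), the sequence $z$ is a ratio exactly when
$$\binom{a+b}{a}(\alpha_a-\alpha_b)=0\qquad\text{for all }a,b\ge n.$$
Fix $a,b$ and a prime $p$, and choose a power $q$ of $p$ larger than $a$ and $b$. The integer $\binom{a+q}{a}\binom{b+q}{b}$ is prime to $p$, and it kills
$$\alpha_a-\alpha_b=(\alpha_a-\alpha_q)+(\alpha_q-\alpha_b).$$
Hence $\alpha_a=\alpha_b$. So $\alpha\mapsto(\alpha\gamma_a)_{a\ge n}$ is a natural additive bijection from $H^n(X;S)$ to the ratios of degree $n$.

Let $z,z',y$ correspond to classes $\alpha,\alpha',\beta$. By (2.1), the equations defining the product read
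$$\frac{(a+b+c)!}{a!\,b!\,c!}\,(\beta-\alpha\cup\alpha')=0.$$
They hold for $\beta=\alpha\cup\alpha'$. Conversely, take $c=m+n$, $a=q$ and $b=pq$, where $q>c$ is a power of $p$. The coefficient is then
$$\binom{q+c}{c}\binom{pq+q+c}{q+c}\equiv1\pmod p.$$
As $p$ is arbitrary, the equations force $\beta=\alpha\cup\alpha'$.

**Part (2).** By (2.1) and (2.2), the cohomology ring determines $\mathrm{TFT}^*[X]$.

Conversely, take an isomorphism of graded rings $\mathrm{TFT}^*[Y]\to\mathrm{TFT}^*[X]$. Both sides equal $\Gamma$ in degree zero, so by Lemma 3.3 we may assume it is $\Gamma$-linear. We show that it preserves the decreasing filtration by weight.

Write $\mathrm{TFT}^n[X]=H\otimes F_n$, where $H=H^n(X;\mathbb Z)$. Since $H$ is finitely generated, $\operatorname{Hom}(\mathbb Q,H)=0$. Corollary 3.2(b) gives $\operatorname{Ext}^1_\Gamma(\mathbb Z,\widehat\Gamma H)=0$, and hence $\operatorname{Ext}^1_\Gamma(\Gamma/F_N,\widehat\Gamma H)=0$ for all $N$.

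So every $\Gamma$-linear map $F_N\to H\otimes F_n\subset\widehat\Gamma H$ is multiplication by an element of $\widehat\Gamma H$. Its image therefore lies in weights at least $N$. For $N\ge n$, the images of the maps $u\mapsto h\otimes u$, $h\in H$, span $H\otimes F_N$. Thus
$$H\otimes F_N=\sum_{\phi\in\operatorname{Hom}_\Gamma(F_N,\,\mathrm{TFT}^n[X])}\operatorname{im}\phi\qquad(N\ge n).$$
This describes the weight filtration in terms of the $\Gamma$-module structure alone. Passing to associated graded algebras gives a weight-preserving isomorphism of $\Gamma$-algebras $\mathrm{TFT}^*[Y]\cong\mathrm{TFT}^*[X]$. Now apply part (1). ∎

## 7. The limits of simpler constructions

### 7.1 Proof of Theorem D

Let $P^q$ be the simplicial group of polynomial $q$-forms over $R$ on the simplices $\sum x_i=1$, with $P^{-1}=0$. Let $Z^q\subset P^q$ be the closed forms. Concordance is simplicial homotopy, and $Z^n$ is a Kan complex. So $\mathrm{TFT}^n_{\rm poly}[X]=[X,Z^n]$.

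For $N\ge1$ put
$$E_N=\{(\eta,\omega)\in P^{n-1}\times Z^n:d\eta=N\omega\}.$$
For a simplex $\alpha\colon[p]\to[1]$ of $\Delta^1$, let $s=\sum_{\alpha(i)=1}x_i$. Consider
$$(\eta,\omega)\longmapsto\big(s^N\eta,\ s^N\omega+s^{N-1}ds\wedge\eta\big).$$
The second entry is closed, and $N$ times it is the differential of the first. So this formula defines a simplicial homotopy $\Delta^1\times E_N\to E_N$ from zero to the identity.

Take the filtered colimit along the maps $E_N\to E_{NN'}$ given by $(\eta,\omega)\mapsto(N'\eta,\omega)$. It is the weakly contractible simplicial group
$$E=\{(\eta,\omega)\in(P^{n-1}\otimes\mathbb Q)\times Z^n:d\eta=\omega\otimes1\}.$$

For $n\ge1$, the Poincaré lemma over $R\otimes\mathbb Q$ gives an exact sequence
$$0\to Z^{n-1}\otimes\mathbb Q\to E\to Z^n\to0.$$
So the homotopy groups of $Z^n$ are rational vector spaces, and $Z^n\to Z^n\otimes\mathbb Q$ is a weak equivalence. The target consists of the closed forms over $R\otimes\mathbb Q$. It represents $H^n(-;R\otimes\mathbb Q)$ by the rational case [SPS, §9].

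For $n=0$, the group $E$ is the torsion subgroup of $Z^0$. Then $Z^0/E$ is the image of $Z^0$ in the constant simplicial group $Z^0\otimes\mathbb Q=R\otimes\mathbb Q$. Evaluating at a vertex identifies this image with $R/R_{\rm tors}$. ∎

### 7.2 A reconstruction step is unavoidable

One might hope for another commutative theory of the same kind whose concordance ring is $H^*(X;S)$ itself. There is none. The argument is a form of the classical existence of divided powers on the homotopy of simplicial commutative rings.

**Proposition 7.1.** *Let $Z^*$ be a simplicial graded-commutative ring. Suppose that $[X,Z^*]\cong H^*(X;S)$ as graded rings, naturally in finite simplicial sets $X$. Then $S$ is a $\mathbb Q$-algebra.*

*Proof.* Represent the generator of $H^2(\mathbb S^2;S)$ by a pointed map $u\colon\mathbb S^2\to Z^2$. Its external power $(\mathbb S^2)^k\to Z^{2k}$ is symmetric and vanishes whenever one coordinate is the base point. So it factors through $(\mathbb S^2)^{\wedge k}/\Sigma_k$.

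The realization of this quotient is the one-point compactification of $\mathbb C^k/\Sigma_k\cong\mathbb C^k$, and the quotient map has degree $k!$. Hence the generator of $H^{2k}((\mathbb S^2)^k;S)=S$ is divisible by $k!$, for every $k$. ∎
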